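\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\emphdef}[1]{{\sf #1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Obal}{\Lambda_{\mathrm{bal}}}

\title{Graph $k$-Coloring in Average $O(nk)$ Time from a Single Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long does it take to $k$-color a $k$-colorable graph, on average over all such graphs with $n$ vertices? Marcussen, Pyne, Rubinfeld, Shapira and Tauber recently showed that the answer is $\Theta(nk)$ for $k\le n^{1/37}$. Their algorithm is randomized, and its analysis uses graph regularity, two earlier coloring algorithms, and a structure theorem that fails with probability only $O(k^{-2n})$.

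We give a short proof of their theorem whose only outside ingredient is Hoeffding's inequality. It yields a \emph{deterministic} algorithm with average runtime $O(nk)$, which answers one of their questions, and it covers all $k\le n^{1/13}$. The algorithm colors the first $n^{1/3}$ vertices, certifies that this coloring is unique, and extends it in one pass. If anything goes wrong, it tries all partial colorings in order of size. A second moment bound for this naive search replaces the structure theorem.
\end{abstract}

\section{Introduction}

Finding a $k$-coloring of a $k$-colorable graph is NP-hard for every $k\ge 3$, but hard instances are rare. Turner~\cite{Turner} showed how to color almost all $k$-colorable graphs in polynomial time. Dyer and Frieze~\cite{DF} met a more demanding standard: for constant $k$, their algorithm colors \emph{every} $k$-colorable graph, and its runtime averaged over these graphs is $O(n^2)$. Ku\v{c}era~\cite{Kucera} obtained average runtime $O(n^2/k)$, with $k$ allowed to grow. Recently Marcussen, Pyne, Rubinfeld, Shapira and Tauber~\cite{MPRST} gave a zero-error randomized algorithm with average runtime $O(nk)$ for $k\le n^{1/37}$, and proved that this is optimal.

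Any such result has two difficulties to overcome. The algorithm reads too little of the graph to check its output, so it must \emph{deduce} that the output is proper. It must also finish on atypical graphs, and the time it spends on them counts toward the average. This paper gives a short treatment of each difficulty.

\subsection{Our Results}

Graphs are labeled, with vertex set $[n]$. As in~\cite{MPRST}, the input is an adjacency matrix whose entries can be read in constant time. Operations on $O(\log n)$-bit words have unit cost.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that properly $k$-colors every $k$-colorable graph and, for all $k\le n^{1/13}$, has average runtime $O(nk)$ over the uniform distribution on $k$-colorable graphs with $n$ vertices. The implied constant is absolute.
\end{theorem}

This contains the main theorem of~\cite{MPRST} (their Theorem~1). It also removes the polylogarithmic factors from their deterministic bound (their Theorem~2), which they posed as an open problem. So that both halves of the $\Theta(nk)$ bound are proved here, we include a compact form of their adversary argument.

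\begin{theorem}[{cf.\ \cite[Theorem 3]{MPRST}}]\label{thm:lower}
Let $2\le k\le \sqrt{n/2}$. A deterministic or zero-error randomized algorithm that $k$-colors every $k$-colorable graph must query at least $nk/8$ pairs of vertices on every such graph.
\end{theorem}

\paragraph{What makes the proof shorter:}
We keep the plan of~\cite{MPRST}, which is to certify that a small subgraph, the \emph{core}, is uniquely colorable, and then to propagate its coloring. We make four changes.
\begin{enumerate}
\item \emph{The fallback has a small second moment.} It is therefore enough for the fast stage to fail with probability $\exp(-\omega(k\log^2 n))$. We need no count of good cores, no union bound over cores, no intermediate class of graphs, and no $2^n$-time coloring algorithm.
\item \emph{The core is large and fixed.} A single core on $n^{1/3}$ vertices reaches this failure probability and determines all other colors directly. There is no resampling, no second level of propagation, and nothing to derandomize.
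\item \emph{One inequality both finds and certifies the coloring of the core.} It replaces Ku\v{c}era's algorithm and the passage through $\eps$-regularity.
\item \emph{The certificate also gives the transfer} from the planted model to the uniform one. The Dyer--Frieze bound on the expected number of colorings is not needed.
\end{enumerate}

\subsection{Related Work}

\paragraph{Cores and propagation:}
The closest work is~\cite{MPRST}, which builds on a paper about hypergraphs by the same authors~\cite{hyper}. From~\cite{MPRST} we take the idea that degrees and codegrees can certify unique colorability, the idea of probing a vertex only against colors not yet excluded, and the use of vertex symmetry in place of random bits. Propagation of forced colors goes back to Turner~\cite{Turner}. Analyzing a planted model and transferring the result by counting is the method of Dyer and Frieze~\cite{DF}.

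\paragraph{Codegrees:}
Ku\v{c}era~\cite{Kucera} separates color classes by counting common neighbors, and our inner products are a signed version of this statistic. The sum of squares in Lemma~\ref{lem:unique} is the standard computation behind Lindsey's lemma and the codegree criteria for quasirandomness and regularity~\cite{CGW,ADLRY}.

\paragraph{Searching over partial colorings:}
Guessing the colors of a few vertices and extending the guess is a classical technique for dense graphs~\cite{Edwards,GGR}, and the seeds below are close relatives of defining sets~\cite{MNZ}. Exhaustive search over exceptional sets of growing size is a familiar device in expected-time coloring; see, for example,~\cite{Coja,Bottcher}. What we add is the observation that the plainest search of this kind has a second moment small enough to absorb every failure of the fast stage.

\subsection{Open Problems}

We have not optimized the exponent $1/13$ or the implied constant, which is very large. The question in~\cite{MPRST} about the entire range of $k$ remains open. Also, our core grows with $n$, so we do not recover their local computation algorithm, whose probe complexity depends only on $k$. It would be interesting to have an equally short proof of that result.

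\subsection{Roadmap}

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:props} proves four lemmas about $k$-colorable graphs, from which Section~\ref{sec:alg} derives Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Algorithm Overview and Proof Ideas}\label{sec:overview}

Write the adjacency matrix with entries $\pm1$. In a typical $k$-colorable graph, two rows of the same color agree on their own class and are uncorrelated on each other class. Two rows of different colors are uncorrelated on every class. Phase~1 uses this to partition the core, and then checks that the correlations which should be small really are small. We show that a core passing this check has no other $k$-coloring.

Phase~2 colors each remaining vertex by finding a neighbor in $k-1$ classes of the core. A wrong color is excluded after two probes on average. Every color assigned in this way is forced, so the promise that a $k$-coloring exists makes the output proper.

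If either phase fails, Phase~3 lists the partial colorings in order of size and tries to complete each one greedily. A partial coloring that works consists of $O(\log n)$ vertices from each class, together with the $b$ vertices whose colors these do not force. Each of those $b$ vertices multiplies the search time by $nk$. But vertices are unforced independently, each with probability far below $(nk)^{-2}$, so the search time $T_3$ satisfies $\E[T_3^2]\le\exp(O(k\log^2 n))$. By Cauchy--Schwarz, Phase~3 contributes at most
\[
\sqrt{\Pr[\text{Phase 1 or 2 fails}]\cdot\E[T_3^2]}=o(1)
\]
to the average runtime.

\section{Preliminaries}\label{sec:prelims}

\subsection{Parameters and Notation}

In Sections~\ref{sec:prelims}--\ref{sec:alg} we assume that $2\le k\le n^{1/13}$ and that $n$ exceeds a sufficiently large absolute constant. The other cases are dealt with at the start of the proof of Theorem~\ref{thm:main}. All implied constants are absolute. Put
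\[
m=\lfloor n^{1/3}\rfloor,\qquad \ell=\Big\lceil \frac{m}{4k}\Big\rceil,\qquad \eps=\frac1{10k}.
\]
Since $\frac13-\frac4{13}=\frac1{39}$, we have
\begin{equation}\label{eq:range}
m\ge \tfrac12\, k^4\, n^{1/39}.
\end{equation}
The \emphdef{core} is the set $H=[m]$. We write $\Gamma(v)$ for the neighborhood of $v$ in $G$. Let $M_{uv}=-1$ if $uv$ is an edge, and $M_{uv}=1$ otherwise, including when $u=v$. For $S\subseteq[n]$ let
\[
\ip uv_S=\sum_{w\in S}M_{uw}M_{vw}.
\]

\subsection{The Planted Model}

Let $\cU$ be the uniform distribution on $k$-colorable graphs on $[n]$. Let $\Lambda$ be the set of pairs $(A,G)$ in which $G$ is a graph on $[n]$ and $A=\{A_1,\dots,A_k\}$ is an unordered partition of $[n]$ into $k$ nonempty independent sets of $G$. Call $A$ \emphdef{balanced} if all its classes have size at least $n/(2k)$. Let $\Obal$ be the set of pairs in $\Lambda$ with $A$ balanced, and let $\cB$ be the uniform distribution on $\Obal$.

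We use two evident properties of $\cB$. The law of $A$ is invariant under permutations of $[n]$. Given $A$, the pairs of vertices in different classes are edges independently with probability $1/2$.

\subsection{Concentration}

\begin{fact}[{Hoeffding \cite[Theorems 2 and 4]{Hoeffding}}]\label{fact:hoeffding}
Let $Z$ be a sum of $r$ random variables with values in $[-1,1]$, which are either independent or sampled uniformly without replacement from a finite list. Then $\Pr[\,|Z-\E Z|\ge\delta r\,]\le 2\exp(-\delta^2r/2)$ for every $\delta>0$.
\end{fact}

\section{Properties of Typical \texorpdfstring{$k$}{k}-Colorable Graphs}\label{sec:props}

\subsection{The properties}

There is one definition for each phase of the algorithm.

\begin{definition}\label{def:good}
A partition $C_1,\dots,C_k$ of $H$ is \emphdef{good} if each $C_j$ is an independent set of size at least $\ell$, and
\begin{equation}\label{eq:good}
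|\ip uv_{C_j}|\le\eps|C_j|\qquad\text{for all $j$ and all distinct $u,v\in H$ that are not both in $C_j$.}
\end{equation}
\end{definition}

\begin{definition}\label{def:anchored}
A $k$-colorable graph is \emphdef{anchored} if its core has a good partition $C_1,\dots,C_k$ such that every $v\notin H$ has, for all but one $j$, a neighbor among the first $\ell$ vertices of $C_j$.
\end{definition}

\begin{definition}\label{def:seed}
Let $X\subseteq[n]$ and $\psi:X\to[k]$. The \emphdef{completion} of $\psi$ extends it by giving each $v\notin X$ the least positive integer not in $\psi(\Gamma(v)\cap X)$. If the completion is a proper coloring of $G$ with colors in $[k]$, we call $\psi$ a \emphdef{seed} of size $|X|$. Let $t(G)$ be the least size of a seed.
\end{definition}

A proper $k$-coloring is itself a seed, so $t(G)\le n$ for every $k$-colorable $G$.

\subsection{A good partition is the only coloring of the core}

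\begin{lemma}\label{lem:unique}
Let $C_1,\dots,C_k$ be a good partition. After its colors are renamed, any proper $k$-coloring of $G$ gives color $j$ to all of $C_j$, for every $j$. In particular, an anchored graph has only one proper $k$-coloring up to renaming.
\end{lemma}

\begin{proof}
Fix a proper $k$-coloring. Call a color \emph{heavy} in $C_j$ if at least $|C_j|/(3k)$ vertices of $C_j$ have it. Suppose that a color $c$ is heavy in two different classes $C_i$ and $C_j$. By~\eqref{eq:range} we have $|C_i|/(3k)\ge m/(12k^2)\ge 10k$, so there is a set $X\subseteq C_i$ of exactly $10k$ vertices of color $c$. If $w\in C_j$ has color $c$, then $M_{uw}=1$ for all $u\in X$. Hence
\[
\frac{|C_j|}{3k}
\le\sum_{w\in C_j}\Big(\frac1{|X|}\sum_{u\in X}M_{uw}\Big)^2
=\frac1{|X|^2}\sum_{u,v\in X}\ip uv_{C_j}
\le\frac{|C_j|}{|X|}+\eps|C_j|
=\frac{|C_j|}{5k},
\]
where we applied~\eqref{eq:good} to the terms with $u\ne v$. This is impossible, so no color is heavy in two classes. By pigeonhole, each of the $k$ classes has a heavy color. As there are only $k$ colors, each class has exactly one. Rename the heavy color of $C_j$ as $j$.

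Now let $u\in H\setminus C_j$, and pick any $v\in C_j$. Since $C_j$ is independent, $\ip uv_{C_j}=|C_j|-2|\Gamma(u)\cap C_j|$. So by~\eqref{eq:good}, $u$ has at least $(1-\eps)|C_j|/2\ge|C_j|/3$ neighbors in $C_j$. The most frequent color among these neighbors is heavy in $C_j$, and so it is $j$. Thus $u$ does not have color $j$. This leaves only color $i$ for the vertices of $C_i$.

Finally, in an anchored graph each vertex outside $H$ has neighbors of $k-1$ different colors in $H$, so its color is determined as well.
\end{proof}

\subsection{Most graphs are anchored and have small seeds}

\begin{lemma}\label{lem:anchored}
$\Pr_{\cB}[G\text{ is not anchored}]\le\exp(-\Omega(kn^{1/39}))$.
\end{lemma}

\begin{proof}
Let $C_j=A_j\cap H$. These sets are independent in $G$, and three conditions remain to be checked.

\emph{Sizes.} Since the law of $A$ is invariant under permutations, for this step we may fix $A$ and let $H$ be a uniformly random $m$-set. Then $\E|C_j|\ge m/(2k)$. By Fact~\ref{fact:hoeffding} with $\delta=1/(4k)$, some $C_j$ has fewer than $m/(4k)$ vertices with probability at most $2k\exp(-m/(32k^2))$. From now on take $H=[m]$ again, and condition on any $A$ for which all $|C_j|\ge\ell$.

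\emph{Inner products.} Let $u,v\in H$ be distinct, with $u\notin C_j$, say. The entries $M_{uw}$, $w\in C_j$, are independent uniform signs. They are also independent of the entries $M_{vw}$, $w\in C_j$, because none of the pairs $vw$ contains $u$. So $\ip uv_{C_j}$ is a sum of $|C_j|$ independent uniform signs. By Fact~\ref{fact:hoeffding} and a union bound, \eqref{eq:good} fails with probability at most $2km^2\exp(-\eps^2\ell/2)\le 2km^2\exp(-m/(800k^3))$.

\emph{Neighbors.} A vertex outside $H\cup A_j$ is adjacent to none of the first $\ell$ vertices of $C_j$ with probability $2^{-\ell}$. This happens for some vertex and some $j$ with probability at most $nk2^{-\ell}$.

The three bounds sum to at most $5nk\exp(-m/(800k^3))$, and~\eqref{eq:range} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:seed}
$\E_{\cB}\big[(nk)^{2t(G)}\big]\le\exp(O(k\log^2n))$.
\end{lemma}

\begin{proof}
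Condition on $A$. Let $s=\lceil3\log_2(nk)\rceil\le n/(2k)$, and let $S$ consist of the first $s$ vertices of each class. Let $B$ be the set of vertices $v\notin S$ that have no neighbor in $S\cap A_j$ for some class $A_j$ not containing $v$. Color $S\cup B$ according to $A$. Every other vertex sees in $S\cup B$ exactly the $k-1$ colors different from its own, so the completion is $A$. Therefore $t(G)\le ks+|B|$.

For $v\notin S$, the event $v\in B$ depends only on the pairs between $v$ and $S$. These events are thus independent, and each has probability at most $k2^{-s}\le n^{-1}(nk)^{-2}$. It follows that
\[
\E\big[(nk)^{2t(G)}\big]
\le(nk)^{2ks}\prod_{v\notin S}\big(1+(nk)^2\Pr[v\in B]\big)
\le(nk)^{2ks}\Big(1+\frac1n\Big)^n
=\exp(O(k\log^2n)).\qedhere
\]
\end{proof}

\subsection{From the planted model to the uniform model}

\begin{lemma}\label{lem:transfer}
If $0\le F(G)\le n^{3n}$ for every $k$-colorable $G$, then $\E_{\cU}[F(G)]\le2\,\E_{\cB}[F(G)]+1$.
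\end{lemma}

\begin{proof}
Let $N$ be the number of $k$-colorable graphs. Each of them occurs in some pair of $\Lambda$, since color classes can be split until there are exactly $k$. Hence
\begin{equation}\label{eq:transfer}
\E_{\cU}[F(G)]\le\frac1N\sum_{(A,G)\in\Lambda}F(G)
\le\frac{|\Obal|}{N}\,\E_{\cB}[F(G)]+\frac{|\Lambda\setminus\Obal|}{N}\,n^{3n}.
\end{equation}
By Lemma~\ref{lem:anchored}, the graph is anchored in at least half of the pairs of $\Obal$. By Lemma~\ref{lem:unique}, an anchored graph occurs in only one pair. So $|\Obal|\le2N$.

A partition $A$ occurs in exactly $2^{e(A)}$ pairs of $\Lambda$, where
\[
e(A)=\sum_{i<j}|A_i||A_j|=e_0-\frac12\sum_i\Big(|A_i|-\frac nk\Big)^2,
\qquad e_0=\frac{n^2}{2}\Big(1-\frac1k\Big).
\]
A partition whose class sizes are all within $1$ of $n/k$ shows that $N\ge2^{e_0-k/2}$. There are at most $k^n$ unbalanced partitions, and each has $e(A)\le e_0-n^2/(8k^2)$. So the last term of~\eqref{eq:transfer} is at most $k^n\,2^{k/2-n^2/(8k^2)}\,n^{3n}$. This is at most $1$, because $k^2\log n=o(n)$.
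\end{proof}

\section{Deterministic \texorpdfstring{$k$}{k}-Coloring in Average \texorpdfstring{$O(nk)$}{O(nk)} Time}\label{sec:alg}

\subsection{The Algorithm}

The input is a $k$-colorable graph $G$.

\begin{description}
\item[Phase 1: Color and certify the core.]
Form an auxiliary graph on $H$ by joining distinct $u,v$ when $\ip uv_H>\eps m$. If it has exactly $k$ components $C_1,\dots,C_k$, and they form a good partition for $G$, give color $j$ to each $C_j$. Otherwise go to Phase~3.

\item[Phase 2: Propagate.]
For each $v\notin H$, start with the list $L=[k]$ and perform rounds $r=1,\dots,\ell$, stopping early if $|L|=1$. In round $r$, delete each $j\in L$ for which $v$ is adjacent to the $r$th vertex of $C_j$. If exactly one color remains, give it to $v$; otherwise go to Phase~3. Once all vertices are colored, output the coloring and halt.

\item[Phase 3: Search for a seed.]
Discard all colors. For $t=0,1,\dots,n$, go through all $t$-sets $X\subseteq[n]$ and all maps $\psi:X\to[k]$. As soon as $\psi$ is a seed, output its completion and halt.
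\end{description}

\subsection{The Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=1$ is trivial. If $n$ is below the absolute constant of Section~\ref{sec:prelims}, or if $k>n^{1/13}$, run Phase~3 alone. This is correct, and in the first case it takes constant time. So we may work under the assumptions of Section~\ref{sec:prelims}.

\medskip\noindent\textbf{Correctness.}
Phase~3 always outputs a proper $k$-coloring, since $t(G)\le n$. Suppose Phase~1 succeeds. As $G$ is $k$-colorable, Lemma~\ref{lem:unique} gives a proper $k$-coloring $\varphi$ of $G$ that equals $j$ on each $C_j$. A vertex $v$ has no neighbor in $C_{\varphi(v)}$, so $\varphi(v)$ is never deleted from its list. Hence any coloring output by Phase~2 is $\varphi$.

\medskip\noindent\textbf{Anchored graphs do not reach Phase~3.}
Let $C_1,\dots,C_k$ be a partition as in Definition~\ref{def:anchored}, let $u,v\in H$ be distinct, and write $\ip uv_H=\sum_j\ip uv_{C_j}$. If $u$ and $v$ lie in different classes, then~\eqref{eq:good} bounds every term, so $\ip uv_H\le\eps m$. If both lie in $C_i$, then the $i$th term equals $|C_i|$ and~\eqref{eq:good} bounds the others, so
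\[
\ip uv_H\ge\frac m{4k}-\eps m>\eps m.
\]
Thus Phase~1 finds this partition. By Definition~\ref{def:anchored}, Phase~2 then colors every vertex.

\medskip\noindent\textbf{Runtime.}
We first bound the expected time of each phase under $\cB$.

Phase~1 takes time $O(m^3)=O(n)$ on every graph: for each pair $u,v\in H$, computing $\ip uv_H$, and later all $k$ numbers $\ip uv_{C_j}$, takes time $O(m)$.

For Phase~2, condition on $A$ and on the edges inside $H$, and suppose that Phase~1, which reads only pairs inside $H$, succeeds. By Lemma~\ref{lem:unique} we may number the classes so that $C_j=A_j\cap H$. Let $v\in A_i\setminus H$. The pairs between $v$ and $H\setminus C_i$ are still edges independently with probability $1/2$, so a color $j\ne i$ survives until round $r$ with probability at most $2^{-(r-1)}$. A round is performed only when $|L|\ge2$, so its cost $O(|L|)$ is $O(|L\setminus\{i\}|)$. The expected time spent on $v$ is therefore
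\[
O\Big(k+\sum_{r\ge1}(k-1)2^{-(r-1)}\Big)=O(k),
\]
and Phase~2 takes expected time $O(nk)$.

Phase~3, if it is reached, tests at most $\sum_{t\le t(G)}(nk)^t\le2(nk)^{t(G)}$ maps, each in time $O(n^2)$. By Cauchy--Schwarz and Lemmas~\ref{lem:anchored} and~\ref{lem:seed}, its expected time is at most
\begin{align*}
O(n^2)\cdot\E_{\cB}\big[\mathbf 1_{G\text{ not anchored}}\cdot(nk)^{t(G)}\big]
&\le O(n^2)\sqrt{\Pr\nolimits_{\cB}[G\text{ not anchored}]\cdot\E_{\cB}\big[(nk)^{2t(G)}\big]}\\
&\le\exp\big(O(k\log^2n)-\Omega(kn^{1/39})\big)=o(1).
\end{align*}

So the total runtime $T$ satisfies $\E_{\cB}[T(G)]=O(nk)$. On every $k$-colorable graph, $T(G)=O(n^2(nk)^n)$, which is at most $n^{3n}$. Lemma~\ref{lem:transfer} now gives $\E_{\cU}[T(G)]=O(nk)$.
\end{proof}

\section{The Matching Lower Bound}\label{sec:lower}

The adversary below is that of~\cite{MPRST}. Applying it one vertex at a time shortens the counting.

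\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a run on a $k$-colorable graph $G$, with any random bits fixed. Let $Q$ be the set of queried pairs and $\varphi$ the output. Let $G_Q$ be the graph on $[n]$ with edge set $E(G)\cap Q$.

We claim that a vertex $v$ whose color class has size at least $k$ lies in at least $k-1$ pairs of $Q$. Suppose it lies in at most $k-2$. Then some other vertex $v'$ of its class has $vv'\notin Q$. Also, some color differs from $\varphi(v)$ and from the colors of all neighbors of $v$ in $G_Q$. Giving that color to $v$ shows that $G_Q+vv'$ is $k$-colorable. On this graph the algorithm receives the same answers, so it outputs $\varphi$, which is not proper. This proves the claim.

Classes of size less than $k$ contain at most $k^2\le n/2$ vertices in total. Hence $|Q|\ge\frac12\cdot\frac n2\cdot(k-1)\ge nk/8$.
\end{proof}

\begin{thebibliography}{99}

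\bibitem{ADLRY}
N.~Alon, R.~A. Duke, H.~Lefmann, V.~R\"odl, and R.~Yuster.
The algorithmic aspects of the regularity lemma.
\emph{J. Algorithms}, 16:80--109, 1994.

\bibitem{Bottcher}
J.~B\"ottcher.
Coloring sparse random $k$-colorable graphs in polynomial expected time.
In \emph{Proc. MFCS}, 2005.

\bibitem{CGW}
F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson.
Quasi-random graphs.
\emph{Combinatorica}, 9:345--362, 1989.

\bibitem{Coja}
A.~Coja-Oghlan.
Coloring semirandom graphs optimally.
In \emph{Proc. ICALP}, 2004.

\bibitem{DF}
M.~E. Dyer and A.~M. Frieze.
The solution of some random NP-hard problems in polynomial expected time.
\emph{J. Algorithms}, 10:451--489, 1989.

\bibitem{Edwards}
K.~Edwards.
The complexity of colouring problems on dense graphs.
\emph{Theoret. Comput. Sci.}, 43:337--343, 1986.

\bibitem{GGR}
O.~Goldreich, S.~Goldwasser, and D.~Ron.
Property testing and its connection to learning and approximation.
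\emph{J. ACM}, 45:653--750, 1998.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Kucera}
L.~Ku\v{c}era.
Expected complexity of graph partitioning problems.
\emph{Discrete Appl. Math.}, 57:193--212, 1995.

\bibitem{MNZ}
E.~S. Mahmoodian, R.~Naserasr, and M.~Zaker.
Defining sets in vertex colorings of graphs and latin rectangles.
\emph{Discrete Math.}, 167/168:451--460, 1997.

\bibitem{hyper}
C.~Marcussen, E.~Pyne, R.~Rubinfeld, A.~Shapira, and S.~Tauber.
A fast coloring oracle for average case hypergraphs.
arXiv:2507.10691, 2025.

\bibitem{MPRST}
C.~Marcussen, E.~Pyne, R.~Rubinfeld, A.~Shapira, and S.~Tauber.
Graph $k$-coloring in average sublinear time.
arXiv:2607.26592, 2026.

\bibitem{Turner}
J.~S. Turner.
Almost all $k$-colorable graphs are easy to color.
\emph{J. Algorithms}, 9:63--82, 1988.

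\end{thebibliography}

\end{document}
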